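\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\req}[1]{Eq.\,(\ref{#1})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{Sinai Diffusion of Active and Inertial Particles in a Bounded Random Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that self-propelled particles in a bounded one-dimensional random potential generically move on the scale $(\log t)^2$, with the Kesten--Golosov limit law. The result covers active Brownian and run-and-tumble particles with thermal noise, and active Ornstein--Uhlenbeck particles with or without it. No parameter is assumed small. For reflection-symmetric disorder, localization occurs exactly when some periodic arrangement of the obstacles carries a ratchet current. We verify this condition for randomly displaced obstacles of any smooth, compactly supported shape and all but a discrete set of heights. The same criterion applies to a Langevin particle in a random temperature field. It yields media in which the overdamped motion is diffusive, while every sufficiently small positive mass produces localization.
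\end{abstract}

\section{Introduction}

An overdamped particle in a one-dimensional potential $V$ obeys the stochastic differential equation (SDE)
\begin{align}
dX_t=-V'(X_t)dt+\sqrt{2D}\,dB_t,
\end{align}
where $B$ is a Wiener process. If $V$ is bounded, $X_t$ is of order $\sqrt t$. If $V$ fluctuates like a random walk, $X_t$ is only of order $(\log t)^2$. The second behavior, now called Sinai diffusion, was discovered for lattice walks in \cite{Sinai} and proved for diffusions in \cite{Brox}. Its limit law was found in \cite{Golosov,Kesten}.

Ben Dor, Woillez, Kafri, Kardar and Solon \cite{BenDor} predicted that a self-propelled (or active) particle performs Sinai diffusion even when $V$ is bounded. Without detailed balance, each asymmetric piece of the landscape acts as a ratchet, and randomly oriented ratchets should add up to a random force. Their calculation concerns a particle with two velocities and no thermal noise, for which stationary densities and mean passage times are explicit; see also \cite{LDMS}. They expect thermal noise to leave the picture unchanged, and the ratchet explanation applies equally to other kinds of propulsion.

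No such formulas are available for active Brownian or active Ornstein--Uhlenbeck particles, and to our knowledge the prediction has not been proved for either. In this paper we prove it for both. We also show that inertia in a temperature gradient can have the same effect.

\subsection{Background and Previous Results}\label{sec:prev}

An active particle solves
\begin{align}\label{active}
dX_t=\big(\beta(Y_t)-V'(X_t)\big)dt+\sqrt{2D}\,dB_t,
\end{align}
where $Y$ is a reversible Markov process on a space $E$, independent of $B$, with generator $A$. We consider the run-and-tumble particle (RTP), the active Brownian particle (ABP) and the active Ornstein--Uhlenbeck particle (AOUP). Each has a speed $v>0$ and a persistence time $\tau>0$:
\begin{center}
\begin{tabular}{l|llll}
 & $E$ & $\beta(y)$ & $Ag(y)$ & thermal noise\\ \hline
RTP & $\{-1,1\}$ & $vy$ & $(g(-y)-g(y))/2\tau$ & $D>0$\\
ABP & $\R/2\pi\Z$ & $v\sin y$ & $g''(y)/\tau$ & $D>0$\\
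AOUP & $\R$ & $vy$ & $(g''(y)-yg'(y))/\tau$ & $D\geq0$
\end{tabular}
\end{center}
Our fourth model is a Langevin particle with mass $m>0$, unit drag and temperature $T(x)$. In terms of the scaled velocity $Y=\sqrt m\,\dot X\in E=\R$, it solves
\begin{align}\label{LK}
dX_t=\frac{Y_t}{\sqrt m}dt,\qquad dY_t=-\Big(\frac{Y_t}{m}+\frac{V'(X_t)}{\sqrt m}\Big)dt+\sqrt{\frac{2T(X_t)}{m}}\,dB_t.
\end{align}
We take $T=f(V)$ with $f$ smooth and positive, as when one field both exerts the force and heats the medium.

Let $o=1$ for the RTP and $o=0$ otherwise. Unless stated otherwise, $(X_0,Y_0)=(0,o)$.

\begin{assumption}\label{assump}
The potential is
\begin{align}
V(x)=\sum_{k\in\Z}\omega_k(x-k),
\end{align}
where the $\omega_k$ are i.i.d.\ smooth functions supported in a fixed bounded interval. Their law is invariant under $x\mapsto-x$, and its support $\cK$ is compact in the $C^\infty$ topology.
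\end{assumption}

We call any $\omega\in\cK^\Z$ an environment. Quenched probabilities are taken with $\omega$ fixed, and annealed probabilities are also averaged over $\omega$.

For any smooth periodic potential, the process taken modulo the period is ergodic (see Appendix \ref{app:cited}). Hence the \emph{ratchet current}
\begin{align}
J(V)=\lim_{t\to\infty}X_t/t
\end{align}
exists almost surely and is deterministic.

The closest rigorous result is due to Bolthausen and Goldsheid \cite{BG}. They prove Sinai diffusion for recurrent walks on $\Z\times\{1,\dots,n\}$ with i.i.d.\ layers, under an algebraic non-degeneracy condition. The diffusive case on such strips is treated in \cite{DG}. These works rely on products of finite positive matrices and do not apply to the ABP, the AOUP or \req{LK}. In our models the internal variable is continuous and may be unbounded, the noise may be degenerate, and the layers are dependent. In addition, non-degeneracy has to be proved for the particular dynamics, since it fails identically in equilibrium.

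\subsection{Summary of Results}

Our first result reduces localization to a question about periodic media.

\begin{theorem}\label{thm:main}
Consider any of the four models, under Assumption \ref{assump}.
\begin{enumerate}
\item[(a)] Suppose $J\neq0$ for some periodic environment. Then there is $\sigma>0$ such that the annealed law of $\sigma^2X_t/(\log t)^2$ converges as $t\to\infty$ to the law with density
\begin{align}\label{kesten}
\frac2\pi\sum_{k=0}^\infty\frac{(-1)^k}{2k+1}\exp\Big(-\frac{(2k+1)^2\pi^2}{8}|x|\Big).
\end{align}
There are functions $b_t(\omega)$ such that $(X_t-b_t)/(\log t)^2\to0$ in annealed probability. The variables $\sup_{s\le t}|X_s|/(\log t)^2$ are tight as $t\to\infty$.
\item[(b)] Suppose $J=0$ for every periodic environment. Then, in every environment, the time at which $X$ leaves $(-n,n)$ is $O(n^2)$ in probability.
\end{enumerate}
\end{theorem}

The second result shows that active particles generically fall under case (a).

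\begin{theorem}\label{thm:active}
Fix an active model, its parameters $v,\tau,D$, and a non-zero $\varphi\in C_c^\infty(\R)$. There is a set $\mathcal A\subset\R$ with no accumulation point in $\R$ such that case (a) holds whenever
\[
\cK\supset\{\alpha\varphi(\cdot-s):|s|\le3/2\}\quad\text{for some }\alpha\notin\mathcal A.
\]
\end{theorem}

A bounded infinite set cannot lie in $\mathcal A$, so we obtain the following. Note that the individual obstacles are symmetric here.

\begin{corollary}
Let $V(x)=\sum_k\alpha_k\varphi(x-k-s_k)$, where $\varphi\in C_c^\infty(\R)$ is even and non-zero. Let the $s_k$ be uniform on $[-3/2,3/2]$ and the $\alpha_k$ be bounded and identically distributed, with all these variables independent.

If the law of $\alpha_0$ has infinite support, each active particle performs Sinai diffusion for all allowed values of $v,\tau,D$. For fixed $v,\tau,D$, the same holds when $\alpha_k\equiv\alpha$, for all $\alpha$ outside a discrete set, and in particular for all small $\alpha\neq0$.
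\end{corollary}

\begin{theorem}\label{thm:LK}
Suppose that some $N$-periodic environment satisfies
\begin{align}\label{LKcond}
\int_0^N(V')^3\,\frac{ff''+(f')^2-2f'}{f^2}(V)\,dx\neq0.
\end{align}
Then there is $m_0>0$ such that \req{LK} falls under case (a) for all $0<m<m_0$.
\end{theorem}

The $m\to0$ limit of \req{LK} is diffusive, so the small-mass and long-time limits do not commute. An example is given in Section \ref{sec:LK}.

The proof has two parts. In Sections \ref{sec:chain}--\ref{sec:loc} we construct an effective potential from occupation measures with zero flux and show that it controls the motion. In Sections \ref{sec:active} and \ref{sec:LK} we prove that the current does not vanish, by iterating a cell problem until a cubic term appears.

\section{The Embedded Chain}\label{sec:chain}

Constants $c,C>0$ may change from line to line. They may depend on the model and on $\cK$, but not on $\omega$. We write $\asymp$ for equality up to such constants and $|\lambda|$ for the total mass of a measure $\lambda$.

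We first remove the unbounded velocity from the drift. Set
\[
Z=X\ \text{(RTP, ABP)},\qquad Z=X+v\tau Y\ \text{(AOUP)},\qquad Z=X+\sqrt m\,Y\ \text{(\req{LK})}.
\]
In each case $Z$ is continuous, has bounded drift, and satisfies $c\le d\langle Z\rangle_t/dt\le C$. We write $P_{z,y}$ and $E_{z,y}$ for the quenched law and expectation of the Markov process $(Z,Y)$, and $\cL$ for its generator.

Let $W(y)=\cosh y$ if $E=\R$, and $W=1$ otherwise. When $E=\R$, the drift of $Y$ is a negative multiple of $Y$ plus a bounded term. Hence, for all $k\geq1$ and $\Lambda>0$,
\begin{align}\label{lyap}
\cL W^k\le-\Lambda W^k+C_{k,\Lambda}.
\end{align}
In particular, for every time $s$ and stopping time $S$,
\begin{align}\label{lyap2}
E_{z,y}W^k(Y_s)\le e^{-\Lambda s}W^k(y)+C_{k,\Lambda}/\Lambda,\qquad E_{z,y}W^k(Y_S)\le W^k(y)+C_kE_{z,y}S.
\end{align}

Let $H_n$ be the hitting time of $n$ by $Z$. For $Z_0\in\Z$, put $S_0=0$ and $S_{k+1}=\inf\{t>S_k:|Z_t-Z_{S_k}|=1\}$. Then $(\xi_k,\eta_k)=(Z_{S_k},Y_{S_k})$ is a Markov chain on $\Z\times E$. We call $\xi_k$ its level. Let $p_j(y,dy')$ and $q_j(y,dy')$ be the sub-Markov kernels of its steps from level $j$ to $j+1$ and to $j-1$.

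\begin{lemma}\label{lem:basic}
The following bounds hold uniformly in $j$ and $y$.
\begin{enumerate}
\item[(i)] There is $\varepsilon>0$ such that $p_j1\geq\varepsilon$ and $q_j1\geq\varepsilon$.
\item[(ii)] $P_{j,y}(S_1>s)\le Ce^{-cs}$ and $P_{j,y}(S_1\le s)\le Cs$.
\item[(iii)] For each $\delta>0$ and $k=1,2$ we have $(p_j+q_j)W^k\le\delta W^k+C_\delta$.
\item[(iv)] $\sum_kE_{0,o}[W(\eta_k);\,s\le S_k\le s+1]\le C$ for all $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For large $\Lambda$, the processes $e^{\pm\Lambda(Z-j)}$ have drift at least $c$ while $|Z-j|\le1$. Optional stopping gives (i). It also bounds the mean exit time from $(j-1,j+1)$ uniformly in the starting point, and the exponential tail follows from the Markov property. For $s\le1$ we have $P_{j,y}(S_1\le s)\le E_{j,y}(Z_{S_1\wedge s}-j)^2\le Cs$. This proves (ii).

Split according to whether $S_1\le s$. Use Cauchy--Schwarz on that event and the Markov property at time $s$ on its complement. By \req{lyap2},
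\[
E_{j,y}W^k(\eta_1)\le C\sqrt s\,W^k(y)+e^{-\Lambda s}W^k(y)+C_\Lambda.
\]
Choosing $s$ small and then $\Lambda$ large gives (iii).

By (ii), each step lasts at least some fixed time with conditional probability at least $1/2$. So the number of $S_k$ in a unit interval has bounded second moment. By \req{lyap} and the supermartingale maximal inequality, $P_{0,o}(\sup_{[s,s+1]}W^4(Y)>x)\le C/x$. Hence $\sup_{[s,s+1]}W(Y)$ also has bounded second moment, and (iv) follows from Cauchy--Schwarz.
\end{proof}

Call $u$ \emph{harmonic} on an interval $I$ if $u(z,y)=E_{z,y}g(Z_S,Y_S)$ for $z\in I$, where $S$ is the exit time of $Z$ from $I$ and $g\geq0$ is bounded and measurable. The following Harnack inequality is proved in Appendix \ref{app:harnack}.

\begin{lemma}\label{lem:harnack}
For each $R\geq1$ there are an integer $\ell$ and a constant $C_R$ with the following property. If $u$ is harmonic on $(j-\ell,j+\ell)$, then $u(j',y')\le C_Ru(j,y)$ whenever $|j'-j|\le1$ and $W(y),W(y')\le R$.
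\end{lemma}

Fix a level $a$. For $j>a$ define
\[
K_j(y,\cdot)=P_{j,y}(H_{j+1}<H_a,\ Y_{H_{j+1}}\in\cdot).
\]
Then $K_j1\geq\varepsilon$. Call a finite non-zero measure $\lambda$ on $E$ \emph{$r$-tight} if $\lambda(W)\le r|\lambda|$. Such a measure has at least half its mass in $\{W\le2r\}$.

\begin{lemma}\label{lem:K}
The following hold uniformly in $a<j\le i$.
\begin{enumerate}
\item[(i)] $K_j\cdots K_iW\le CW$.
\item[(ii)] There is $r_*$ such that $\lambda K_j\cdots K_i$ is $r/2$-tight whenever $\lambda$ is $r$-tight and $r\geq r_*$.
\item[(iii)] For each $\delta>0$ there is $R$ such that $K_j(W1_{W>R})\le\delta W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta\le\varepsilon/2$, $k\in\{1,2\}$ and $M=2C_\delta/\varepsilon$. We claim that
\begin{align}\label{Kdrift}
K_jW^k\le F:=\delta W^k+M.
\end{align}
With $K_a=0$, the function $K_jW^k$ is the smallest non-negative solution of $u=p_jW^k+q_jK_{j-1}u$. If the claim holds for $j-1$, then
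\[
p_jW^k+q_jK_{j-1}F\le(p_j+q_j)W^k+(1+\delta)(1-\varepsilon)M\le F.
\]
The claim follows by induction, and iterating it gives (i).

Taking $\delta=\varepsilon/4$ shows that $\lambda K_j$ is $(r/4+M/\varepsilon)$-tight. This gives (ii).

For (iii), use $K_j(W1_{W>R})\le\min\{(K_jW^2)^{1/2},K_jW^2/R\}$. Where $\delta W^2\geq M$, the first term is at most $\sqrt{2\delta}\,W$. Elsewhere the second is at most $2M/R$.
\end{proof}

The map $(x,y)\mapsto(-x,-y)$ turns each model in the potential $V$ into the same model in $V(-\,\cdot)$. So every estimate has a mirror image, which we use without comment.

\section{The Effective Potential}\label{sec:pot}

\subsection{Forgetting the Entrance Law}

We first show that a particle conditioned to travel far forgets its initial internal state. The proof combines a Doeblin decomposition with a Lyapunov function, a standard device in the study of quasi-stationarity; see, for example, \cite{CV}.

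\begin{lemma}\label{lem:forget}
Fix $r$ and $\Lambda$, and let $L=n-a$ be large. Let $u$ and $h$ each be of the form $(j,y)\mapsto E_{j,y}[g(Y_{H_n});H_n<H_a]$, where $0<\sup g\le e^{\Lambda L}\inf g<\infty$. Then any two $r$-tight measures $\lambda,\lambda'$ on level $a+1$ satisfy
\[
\frac{\lambda'(u)}{\lambda'(h)}=\big(1+O(e^{-cL})\big)\frac{\lambda(u)}{\lambda(h)},
\]
with constants depending on $r$ and $\Lambda$.
\end{lemma}
\begin{proof}
We may assume $r\geq r_*$. Take $\ell$ large enough for the finitely many uses of Lemma \ref{lem:harnack} below, and call a level $j$ good if $a+\ell\le j\le a+L/2$. Note that $u(j,\cdot)=K_ju(j+1,\cdot)$.

Put $M_j=\sup_yu(j,y)/(W(y)u(j,o))$. Since $u(j,o)\geq\varepsilon^L\inf g$, we have $M_j\le(e^\Lambda/\varepsilon)^L$. Split the integral defining $K_ju$ at $W=R$. Lemmas \ref{lem:harnack} and \ref{lem:K}(iii) give
\[
M_j\le C_R+\delta C_1M_{j+1},\qquad a+\ell\le j\le n-\ell,
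\]
where $C_1$ is the Harnack constant for $R=1$. Choose $\delta$ so that $\delta C_1\le\min\{1/2,(\varepsilon e^{-\Lambda})^4\}$. From a good level this inequality can be iterated at least $L/4$ times, so $M_j\le2C_R+1$. Combined with Lemma \ref{lem:harnack} on $\{W\le2r\}$, this shows that
\begin{align}\label{twosided}
\nu(u)\asymp|\nu|u(j,o),\qquad\nu(h)\asymp|\nu|h(j,o)
\end{align}
for every $r$-tight $\nu$ on a good level $j$.

Now let $\nu,\nu'$ be $r$-tight on a good level $j$, with $\nu(h)=\nu'(h)$. Put $Q=K_j\cdots K_{j+\ell-1}$. Lemma \ref{lem:harnack} gives $Q(y,\cdot)\geq c_1Q(o,\cdot)$ for $W(y)\le2r$. Hence the measure
\[
\zeta=\tfrac14c_1\min\{|\nu|,|\nu'|\}\,Q(o,\cdot)
\]
is bounded by both $\nu Q/2$ and $\nu'Q/2$. By Lemma \ref{lem:K}(ii), the remainders $\nu Q-\zeta$ and $\nu'Q-\zeta$ are again $r$-tight. By \req{twosided}, $\zeta(h)\geq c_2\nu(h)$. So passing to the remainders multiplies the common integral of $h$ by at most $1-c_2$, and it preserves the difference of the integrals of $u$.

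Normalize $\lambda(h)=\lambda'(h)=1$. Move both measures to level $a+\ell$ with the kernels $K_j$, and repeat this step for as long as the levels stay good. We end with $r$-tight measures $\nu,\nu'$ on a good level such that
\[
\lambda(u)-\lambda'(u)=\nu(u)-\nu'(u),\qquad\nu(h)=\nu'(h)\le Ce^{-cL}.
\]
The full image of $\lambda$ on that level is also $r$-tight. So \req{twosided} gives $\nu(u)/\nu(h)\asymp\nu'(u)/\nu'(h)\asymp\lambda(u)$, and the claim follows.
\end{proof}

\subsection{Occupation Measures with Zero Flux}

Let $b-a\geq2$. Take $r$-tight measures $\lambda$ on level $a+1$ and $\tilde\lambda$ on level $b-1$. We call them sources, and scale them so that
\begin{align}\label{flux}
P_\lambda(H_b<H_a)=P_{\tilde\lambda}(H_a<H_b)=1,
\end{align}
where $P_\lambda=\int P_{a+1,y}\,\lambda(dy)$ and similarly for $\tilde\lambda$. For $a<j<b$ define
\[
\pi_j(\cdot)=\sum_k(P_\lambda+P_{\tilde\lambda})(\xi_k=j,\ \eta_k\in\cdot,\ S_k<H_a\wedge H_b).
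\]
Let $\vartheta$ denote the shift on environments.

\begin{proposition}\label{prop:flux}
There is a bounded function $\rho$ on $\cK^\Z$ with the following property. Define $\Phi(0)=0$ and $\Phi(n+1)-\Phi(n)=\rho(\vartheta^n\omega)$. Then
\begin{align}\label{pi}
\pi_j(W)\asymp|\pi_j|\asymp|\lambda|e^{\Phi(a)-\Phi(j)}\asymp|\tilde\lambda|e^{\Phi(b)-\Phi(j)},
\end{align}
with constants that depend on the sources only through $r$, and not on $a,b,j$.
\end{proposition}
\begin{proof}
With $\pi_a=\pi_b=0$, the measure $\pi_j$ equals $\pi_{j-1}p_{j-1}+\pi_{j+1}q_{j+1}$ plus any source on level $j$. In particular $|\pi_j|\geq\varepsilon|\pi_{j\pm1}|$.

Let $r'=\max_j\pi_j(W)/|\pi_j|$. This is finite, by Lemma \ref{lem:basic}(iii) and because the number of steps before exit has a geometric tail. The same bound gives
\[
r'\le(2/\varepsilon)(\delta r'+C_\delta)+r.
\]
Taking $\delta=\varepsilon/4$ yields $r'\le C$, which is the first relation in \req{pi}.

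Next take an inner interval $(a',b')=(n-d,n+d)$ with $a<a'$, $b'<b$ and $d\geq2$. As functions of the starting point, let $G_j$ be the mean number of visits to level $j$ before leaving the inner interval, and $h$ the probability of leaving it at $b'$. The entrance measures $\lambda'=\pi_{a'}p_{a'}$ and $\tilde\lambda'=\pi_{b'}q_{b'}$ are $C$-tight, and the Markov property gives
\[
|\pi_j|=\lambda'(G_j)+\tilde\lambda'(G_j),\qquad a'<j<b'.
\]

Along one path, count the rightward crossings of $(a',b')$ minus the leftward crossings. The result is $1$ for a path from $a+1$ to $b$, it is $-1$ for a path from $b-1$ to $a$, and it is $0$ otherwise. So \req{flux} implies $\lambda'(h)=\tilde\lambda'(1-h)$.

For $j\in\{n,n+1\}$, the functions $G_j$, $h$ and $1-h$ lie between $C^{-d}$ and $C^d$ on levels $n$ and $n+1$. Lemma \ref{lem:forget} and its mirror image therefore give, for large $d$,
\[
|\pi_j|=\lambda'(h)\,\Gamma_j\,\big(1+O(e^{-cd})\big),\qquad\Gamma_j=\frac{G_j(a'+1,o)}{h(a'+1,o)}+\frac{G_j(b'-1,o)}{1-h(b'-1,o)}.
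\]
Define $\rho_d(\vartheta^n\omega)=\log(\Gamma_n/\Gamma_{n+1})$. Then
\begin{align}\label{ratio}
\log(|\pi_n|/|\pi_{n+1}|)=\rho_d(\vartheta^n\omega)+O(e^{-cd}).
\end{align}

The $\Gamma_j$ are themselves the masses $|\pi_j|$ for the interval $(a',b')$ with sources concentrated at $o$. Hence $|\rho_d|\le\log(1/\varepsilon)$, and \req{ratio} gives $\rho_{d'}=\rho_d+O(e^{-cd})$ for $d'>d$. So $\rho=\lim_d\rho_d$ exists, and
\begin{align}\label{rhod}
\|\rho-\rho_d\|_\infty\le Ce^{-cd}.
\end{align}
The left side of \req{ratio} thus differs from $\rho(\vartheta^n\omega)$ by $O(e^{-c\min\{n-a,b-n\}})$. These errors have a bounded sum, so $|\pi_j|e^{\Phi(j)}\asymp|\pi_i|e^{\Phi(i)}$ for all $a<i,j<b$.

Finally, the total mass absorbed at $a$ is $(|\lambda|-1)+1$, by \req{flux}. Hence $|\lambda|=\pi_{a+1}(q_{a+1}1)\asymp|\pi_{a+1}|$. Likewise $|\tilde\lambda|\asymp|\pi_{b-1}|$.
\end{proof}

We call $\Phi$ the effective potential. It bounds the weighted Green function
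\[
\cG_{a,b}(j,y;n)=\sum_kE_{j,y}[W(\eta_k);\ \xi_k=n,\ S_k<H_a\wedge H_b]
\]
in the same way as the potential of a reversible walk does.

\begin{proposition}\label{prop:green}
For $a<j,n<b$,
\begin{align}\label{green}
\cG_{a,b}(j,y;n)\le CW(y)\min\Big\{\sum_{a<i\le j\wedge n}e^{\Phi(i)-\Phi(n)},\ \sum_{j\vee n\le i<b}e^{\Phi(i)-\Phi(n)}\Big\}.
\end{align}
\end{proposition}
\begin{proof}
The measure $\delta_o+\delta_y/W(y)$ is $2$-tight and has mass at most $2$. Taking a multiple of it as $\lambda$ in \req{pi} gives
\[
\cG_{a,b}(a+1,y;n)\le CW(y)e^{\Phi(a+1)-\Phi(n)}.
\]
For general $j$, cut the path at its first visits to $j,j-1,\dots,a+1$. The piece starting at level $i$ runs until it leaves $(i-1,b)$, so it contributes only if $i\le n$. By Lemma \ref{lem:K}(i), its initial measure integrates $W$ to at most $CW(y)$. Summing over $i$ gives the first bound. The second is its mirror image.
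\end{proof}

\subsection{Dependence on the Environment}

\begin{lemma}\label{lem:local}
The function $\rho$ is continuous and has mean zero. If $\omega_k=\omega'_k$ for $|k|\le n$, then $|\rho(\omega)-\rho(\omega')|\le Ce^{-cn}$.
\end{lemma}
\begin{proof}
Drive the dynamics in different environments with the same noise. If the environments converge, the paths converge locally uniformly in probability. The martingale part of $Z$ is non-degenerate, so $Z$ almost surely crosses a level immediately after each $S_k$. Hence each $(S_k,\xi_k)$ converges in probability. The number of steps before leaving $(-d,d)$ has a geometric tail, uniformly in the environment. So $\rho_d$ is continuous, and by \req{rhod} so is $\rho$.

Now let $\omega$ and $\omega'$ agree on $[-n,n]$, with $n$ large and $d\le n/2$. Start both processes at $(\pm(d-1),o)$. They coincide until $Z$ leaves $(-d,d)$, unless $E=\R$ and $|Y|$ first reaches $cn$. The mean exit time is at most $C^d$, so by \req{lyap2} this event has probability at most $C^de^{-cn}$.

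The number of steps has second moment at most $C^d$, and all numerators and denominators in $\Gamma_j$ are at least $C^{-d}$. By Cauchy--Schwarz,
\[
|\rho_d(\omega)-\rho_d(\omega')|\le C^de^{-cn/2}.
\]
Take $d$ to be a small multiple of $n$ and use \req{rhod}.

By \req{ratio}, $\rho$ is the limit of $\log(|\pi_0|/|\pi_1|)$ as $a\to-\infty$ and $b\to\infty$, for any $r$-tight sources. So the reflected environment $\omega^*$ satisfies $\Phi_{\omega^*}(n)=\Phi_\omega(-n)$. It has the same law as $\omega$, and hence $\rho$ has mean zero.
\end{proof}

\section{Ratchet Currents and Localization}\label{sec:loc}

\subsection{Fluctuations of the Effective Potential}

\begin{lemma}\label{lem:sign}
In an $N$-periodic environment, $J=0$ if and only if $\Phi(N)=0$.
\end{lemma}
\begin{proof}
By reflection it suffices to show that $J>0$ if and only if $\Phi(N)<0$. Note that $Z_t/t\to J$ almost surely.

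If $\Phi(N)<0$, then Lemma \ref{lem:basic}(ii) and \req{green} with $a\to-\infty$ give
\[
E_{0,o}H_n\le C\sum_{0\le i<n}\ \sum_{k\le i}e^{\Phi(i)-\Phi(k)}=O(n).
\]
If $J\le0$ we would have $H_n/n\to\infty$ almost surely, contradicting Fatou's lemma.

Conversely, let $J>0$. \req{pi} with sources concentrated at $o$ reads
\[
\frac{P_{a+1,o}(H_b<H_a)}{P_{b-1,o}(H_a<H_b)}\asymp e^{\Phi(a)-\Phi(b)}.
\]
We have $P_{0,o}(H_a<\infty)\to0$ as $a\to-\infty$. Fix a large negative $a$ for which this probability is below $1/2$. Starting from $(a+1,o)$, the hitting measure of level $0$ before $H_a$ is $r_*$-tight. By Lemma \ref{lem:harnack}, the numerator therefore stays bounded away from zero as $b\to\infty$.

For $b=kN+1$, the denominator equals $P_{0,o}(H_{a-kN}<H_1)$, which tends to zero. Hence $k\Phi(N)\to-\infty$.
\end{proof}

\begin{proposition}\label{prop:var}
In case (b) of Theorem \ref{thm:main}, $\Phi$ is uniformly bounded. In case (a),
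\[
\sigma^2:=\lim_{n\to\infty}n^{-1}\mathrm{Var}\,\Phi(n)>0.
\]
\end{proposition}
\begin{proof}
For a block $w\in\cK^M$, let $\Psi_M(w)$ be the value of $\Phi(M)$ in the periodic extension of $w$. By Lemma \ref{lem:local}, $\Psi_M$ is continuous and
\[
|\Phi(M)-\Psi_M(\omega_0,\dots,\omega_{M-1})|\le C
\]
uniformly in $M$. In case (b), Lemma \ref{lem:sign} gives $\Psi_M=0$. This bounds $\Phi$ on the positive integers in every environment, and shifting gives the negative integers.

The limit $\sigma^2$ exists by Lemma \ref{lem:local}. Divide $\omega_0,\dots,\omega_{kM-1}$ into blocks $w_1,\dots,w_k$ of length $M$. By the same lemma, changing $w_i$ changes $\Phi(kM)-\Psi_M(w_i)$ by at most a constant $C_0$ independent of $i,k,M$. So, for some number $e_i$,
\[
\big|\,\mathbb E[\Phi(kM)\mid w_i]-\Psi_M(w_i)-e_i\big|\le C_0.
\]

In case (a), some periodic environment has $\Phi(N)\neq0$, and its reflection has the opposite value. Fix a multiple $M$ of $N$ so large that $\Psi_M$ takes values above $C_0+1$ and below $-C_0-1$. By continuity, both happen with positive probability. Each conditional expectation above thus has variance at least some $c>0$ independent of $i$ and $k$. They are independent, so Bessel's inequality gives $\mathrm{Var}\,\Phi(kM)\geq ck$.
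\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

In case (b), \req{green} bounds the mean exit time of $Z$ from $(-2n,2n)$ by $Cn^2$. At that time $W(Y)$ has bounded mean, by Lemma \ref{lem:K}(i). So $|X|\geq n$ at that time with probability tending to one. This proves (b).

For (a) we follow Sinai's valley argument \cite{Sinai}, with \req{green} in place of reversibility. Put $L=(\log t)^2$ and interpolate $\Phi$ linearly. By Lemma \ref{lem:local}, Proposition \ref{prop:var} and (A2) of Appendix \ref{app:cited}, the functions $x\mapsto\Phi(xL/\sigma^2)/\log t$ converge in law to a two-sided Brownian motion $\cB$.

Along any sequence $t\to\infty$, Skorokhod's theorem provides copies of the environment for which this convergence is almost sure and locally uniform. Fix such a realization. Let $x_-<x_0<x_+$ be the valley of $\cB$ described in (A3), and assume by symmetry that $x_0>0$. Let $a,n_0,b$ be the integers nearest to $x_-L/\sigma^2$, $x_0L/\sigma^2$, $x_+L/\sigma^2$. Below, $t$ is large and $\gamma>0$ is a small exponent that may depend on the realization.

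\medskip\noindent\emph{Step 1: Reaching the bottom.} By \req{green}, (V1) and (V3),
\begin{align*}
P_{0,o}(H_a<H_{n_0})&\le\cG_{a,n_0}(0,o;a+1)\le C\sum_{0\le i<n_0}e^{\Phi(i)-\Phi(a+1)}\le t^{-\gamma},\\
E_{0,o}[H_a\wedge H_{n_0}]&\le C\sum_{a<n\le i<n_0}e^{\Phi(i)-\Phi(n)}\le t^{1-\gamma}.
\end{align*}
So $H_{n_0}<t\wedge H_a$ with probability tending to one.

\medskip\noindent\emph{Step 2: A single excursion.} Start the chain at $(n_0,y)$ and run it until it returns to $n_0$ or reaches $\{a,b\}$. Let $\mathcal N$ be the number of steps. Fix a small $\delta>0$, and let $F$ be the event that the excursion reaches distance $\lfloor\delta L\rfloor$ from $n_0$. We claim that, with $\gamma$ now also depending on $\delta$,
\begin{align}\label{exc}
P_{n_0,y}(\text{it reaches }\{a,b\})\le W(y)t^{-1-\gamma},\qquad E_{n_0,y}[\mathcal N;F]\le W(y)t^{-\gamma}.
\end{align}
It suffices to treat excursions to the right. By Lemma \ref{lem:basic}(iii) and \req{green}, their mean $W$-weighted number of visits to a level $n$ is at most
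\begin{align}\label{visits}
CW(y)e^{\Phi(n_0)-\Phi(n)}.
\end{align}
Taking $n=b-1$ and using (V2) gives the first claim.

Let $n_1=n_0+\lfloor\delta L\rfloor$, let $n_*$ maximize $\Phi$ on the levels in $(n_0,n_1]$, and put
\[
\Delta=e^{\Phi(n_0)-\Phi(n_*)}\sum_{n_0<i\le n_1}\ \sum_{i\le n<b}e^{\Phi(i)-\Phi(n)}.
\]
For $n_0<n<n_1$ we have
\[
P_{n,y'}(H_{n_1}<H_{n_0})\le CW(y')\sum_{n_0<i\le n}e^{\Phi(i)-\Phi(n_*)}.
\]
Indeed, for $n\le n_*$ the left side is at most $\cG_{n_0,b}(n,y';n_*)$, and for $n>n_*$ the sum exceeds $1$. Combining this with \req{visits}, the steps before $H_{n_1}$, other than the first, contribute at most $CW(y)\Delta$ to $E_{n_0,y}[\mathcal N;F]$.

By \req{visits} at $n_*$ and Lemma \ref{lem:K}(i), the hitting measure of $n_1$ integrates $W$ to at most $CW(y)e^{\Phi(n_0)-\Phi(n_*)}$. Applying \req{green} from level $n_1$, the steps after $H_{n_1}$ also contribute at most $CW(y)\Delta$. There is at least one such step on $F$, so the same bound covers the first step.

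As $t\to\infty$, $\log\Delta/\log t$ converges to the maximum of
\[
\Big(\cB(x)-\max_{[x_0,x_0+\delta\sigma^2]}\cB\Big)+\big(\cB(x_0)-\cB(x')\big)
\]
over $x_0\le x\le x_0+\delta\sigma^2$ and $x\le x'\le x_+$. Both terms are non-positive. By (V1), the second vanishes only when $x=x'=x_0$, and then the first is negative. So the maximum is negative, and \req{exc} follows.

\medskip\noindent\emph{Step 3: The position at time $t$.} By Lemma \ref{lem:basic}(iv) and \req{exc}, the probability that some excursion begun by time $t$ reaches $\{a,b\}$ is $O(t^{-\gamma})$. Similarly, the probability that some step begun by time $t$ lasts longer than $L$ is $O(te^{-cL})$.

Exclude these events and the failure of Step 1. Then $Z$ stays in $(a,b)$ up to time $t$. If $|Z_t-n_0|>\delta L$, then $t$ lies in an excursion, begun at some $S_k\le t$, for which $F$ occurs and $\mathcal N\geq(t-S_k)/L$. Group the indices $k$ by the value of $\lfloor t-S_k\rfloor$. By Markov's inequality, \req{exc} and Lemma \ref{lem:basic}(iv), the probability of this is at most
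\[
Ct^{-\gamma}\Big(1+\sum_{1\le i\le t}\frac Li\Big)\longrightarrow0.
\]

Finally, \req{lyap2} gives $\sup_{s\le t}W(Y_s)\le t^2$ with probability tending to one, and on that event $\sup_{s\le t}|Z_s-X_s|\le C\log t$. Thus $\sigma^2X_t/L\to x_0$ in quenched probability, and $\sup_{s\le t}|X_s|=O(L)$ with probability tending to one. Since $x_0$ has the density \req{kesten}, averaging over the realization proves (a). For $b_t$ one can take the smallest quenched median of $X_t$. \qed

\section{The Current of an Active Particle}\label{sec:active}

In this section $V$ is any smooth $N$-periodic function, and $x$ is taken modulo $N$. Expansions of ratchet currents appear in the physics literature, in the persistence time for the AOUP \cite{Martin,MP} and in the amplitude for the RTP \cite{ZP}. We need an expansion whose leading term is non-zero for all parameter values.

\subsection{The Cell Problem}

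Let $\cL_\alpha=\cL_0-\alpha V'\partial_x$ be the generator of $(X,Y)$ in the potential $\alpha V$, and let $\mu_\alpha$ be its invariant law. Write $\langle\cdot\rangle$ for the average under $\mu_0$. The $Y$-marginal of $\mu_\alpha$ does not depend on $\alpha$, and $\beta$ has mean zero, so $J(\alpha V)=-\alpha\mu_\alpha(V')$.

Let $\mathcal C$ be the class of smooth $F(x,y)$ with $|\partial_x^nF|\le C_nW$ for all $n\geq0$. For $F\in\mathcal C$, the cell problem $-\cL_0\chi=F-\langle F\rangle$ has the solution
\[
\chi=\int_0^\infty e^{t\cL_0}(F-\langle F\rangle)dt.
\]
This belongs to $\mathcal C$, by (A1), hypoellipticity, and the fact that $e^{t\cL_0}$ commutes with $\partial_x$. Define $\mathcal UF=V'\partial_x\chi\in\mathcal C$.

Both $\chi$ and $\cL_\alpha\chi$ are $O(W)$, so It\^o's formula gives $\mu_\alpha(\cL_\alpha\chi)=0$. That is,
\[
\mu_\alpha(F)=\langle F\rangle-\alpha\mu_\alpha(\mathcal UF).
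\]
Applying this three times, we obtain
\begin{align}\label{expand}
J(\alpha V)=\alpha^2\langle\mathcal UV'\rangle-\alpha^3\langle\mathcal U^2V'\rangle+O(\alpha^4).
\end{align}

Write $V=\sum_kV_ke^{ikx}$, where $k\in(2\pi/N)\Z$. For $k\neq0$, the solution of the cell problem with $F=e^{ikx}u(y)$ is $e^{ikx}R_ku(y)$, where
\[
R_ku(y)=\int_0^\infty E\big[e^{ikX_t}u(Y_t)\mid X_0=0,\,Y_0=y\big]dt
\]
and the particle moves without a potential. Reversibility of $Y$ gives $\langle u_1R_ku_2\rangle=\langle u_2R_ku_1\rangle$. Put
\[
w_k=k^2R_k1,\qquad g(k,k')=\langle w_kw_{-k'}\rangle.
\]
Since $w_{-k}(y)=w_k(-y)$, the function $\langle w_k\rangle$ is even and $g$ is symmetric.

Summing over non-zero wave numbers,
\[
\mathcal UV'=-\sum_{k_1,k_2}ik_2V_{k_1}V_{k_2}e^{i(k_1+k_2)x}w_{k_1}.
\]
Its average is $\sum_kik|V_k|^2\langle w_k\rangle=0$. Applying $\mathcal U$ again gives
\[
\langle\mathcal U^2V'\rangle=-i\sum_{k_1+k_2+k_3=0}k_2\,g(k_1,k_3)V_{k_1}V_{k_2}V_{k_3}.
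\]
So \req{expand} becomes $J(\alpha V)=\alpha^3J_3(V)+O(\alpha^4)$, where
\begin{align}
J_3(V)&=\frac i3\sum_{k_1+k_2+k_3=0}\Xi(k_1,k_2,k_3)V_{k_1}V_{k_2}V_{k_3},\label{J3}\\
\Xi(k_1,k_2,k_3)&=k_1g(k_2,k_3)+k_2g(k_3,k_1)+k_3g(k_1,k_2).\notag
\end{align}
The kernel $\Xi$ is symmetric and does not depend on $N$.

\begin{lemma}\label{lem:Xi}
For each active model and all allowed $v,\tau,D$, the function $\Xi$ is continuous and not identically zero on $\{k_1+k_2+k_3=0,\ k_1k_2k_3\neq0\}$.
\end{lemma}
\begin{proof}
\emph{RTP and ABP.} By the Feynman--Kac formula,
\begin{align}\label{weq}
(D-i\beta/k-A/k^2)w_k=1.
\end{align}
The operator on the left has real part at least $D$ in $L^2$, so its inverse has norm at most $1/D$. This gives continuity in $k$. It also gives, by substitution in \req{weq},
\[
w_K=\frac1D+\frac{i\beta}{D^2K}+O(K^{-2})\quad\text{in }L^2\text{ as }|K|\to\infty.
\]
Averaging \req{weq} gives $i\langle\beta w_k\rangle=k(D\langle w_k\rangle-1)$. Therefore, for fixed $k\neq0$,
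\[
\lim_{K\to\infty}\Xi(k,K,-K-k)=\frac k{D^2}-\frac{k\langle w_k\rangle}D+\frac{2i\langle\beta w_k\rangle}{D^2}=-\frac k{D^2}\big(1-D\langle w_k\rangle\big).
\]
This is non-zero because, with $Y$ stationary,
\[
D\langle w_k\rangle=\int_0^\infty Dk^2e^{-Dk^2t}\,E\cos\Big(k\int_0^t\beta(Y_s)ds\Big)dt<1.
\]

\emph{AOUP.} With $Y$ stationary, the Markov property gives
\[
g(k_1,k_3)=k_1^2k_3^2\int_0^\infty\!\!\int_0^\infty E\,e^{-ik_3X_t+ik_1(X_{t+s}-X_t)}ds\,dt.
\]
Put $D_e=D+v^2\tau$ and $\kappa=v^2\tau^2$. The free motion is Gaussian with stationary increments, and
\[
\tfrac12\mathrm{Var}X_t=D_et-\kappa(1-e^{-t/\tau}),\quad\mathrm{Cov}(X_t,X_{t+s}-X_t)=\kappa(1-e^{-t/\tau})(1-e^{-s/\tau}).
\]
Let $u_j=e^{-e_j/\tau}$ for $j=1,3$, where the $e_j$ are independent exponential variables of rates $D_ek_j^2$. Then
\[
g(k_1,k_3)=D_e^{-2}e^{\kappa(k_1^2+k_2^2+k_3^2)/2}\,E\,e^{\kappa(k_1k_2u_1+k_2k_3u_3+k_1k_3u_1u_3)},
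\]
which is continuous. We have $0\le u_j\le1$ and $Eu_j=\tau D_ek_j^2+O(k_j^4)$. So the last expectation equals
\[
1+\kappa\tau D_e\,k_2(k_1^3+k_3^3)+O\big(\max_j|k_j|^6\big).
\]
The constant terms cancel in $\Xi$ because $k_1+k_2+k_3=0$. This leaves
\[
\Xi(k,k,-2k)=-6\kappa\tau D_e^{-1}k^5+O(k^7),
\]
which is non-zero for small $k\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:active}}

The Fourier transform $\hat\varphi$ is entire, so its zeros are isolated. By Lemma \ref{lem:Xi}, we can find non-zero $k_1,k_2,k_3\in2\pi\mathbb Q$ with sum zero such that $\Xi(k_1,k_2,k_3)\prod_j\hat\varphi(k_j)\neq0$. Choose $N\geq3$ such that all three lie in $(2\pi/N)\Z$.

Let $\varphi_x$ be the $N$-periodization of $\varphi(\cdot-x)$. For any smooth $N$-periodic $U$, \req{J3} gives
\[
\partial_{x_1}\partial_{x_2}\partial_{x_3}J_3(U+\varphi_{x_1}+\varphi_{x_2}+\varphi_{x_3})=\frac{2i}{N^3}\sum_{k_1+k_2+k_3=0}\Xi\prod_{j=1}^3(-ik_j)\hat\varphi(k_j)e^{-ik_jx_j}.
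\]
The right side does not depend on $U$ and has a non-zero Fourier coefficient. So it is non-zero at some point $(x_1,x_2,x_3)$ with no coordinate in $\Z+\frac12$.

Each $x_j$ is at distance less than $3/2$ from three consecutive integers. We can therefore choose integers $n_j$, distinct modulo $N$, with $|x_j-n_j|<3/2$. Let $U$ be the sum of the $\varphi_n$ over the remaining residues $n$. Then $J_3$ cannot vanish identically near $(x_1,x_2,x_3)$. This produces a periodic potential
\[
V(x)=\sum_k\varphi(x-k-s_k),\qquad|s_k|<3/2,\qquad J_3(V)\neq0.
\]

By Lemma \ref{lem:analytic} in Appendix \ref{app:analytic}, $\alpha\mapsto J(\alpha V)$ is real analytic on $\R$. Its cubic Taylor coefficient is non-zero, so its zero set $\mathcal A$ has no accumulation point. Under the hypothesis of the theorem, $\alpha V$ comes from a periodic environment and has non-zero current. \qed

\section{The Current of an Inertial Particle}\label{sec:LK}

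We now prove Theorem \ref{thm:LK}. The current comes from the third moment of the scaled velocity. This is the moment responsible for anomalous entropy production \cite{Celani}, whose small-mass limit was obtained in \cite{Birrell} by iterating a polynomial cell problem. We use a stationary form of that technique.

\begin{proof}[Proof of Theorem \ref{thm:LK}]
Let $V$ be the periodic potential in \req{LKcond}, and let $\mu$ be the invariant law of \req{LK} modulo $N$. For smooth periodic $\psi$ with mean $\bar\psi$, put $M_n(\psi)=\mu(\psi(x)y^n)$. Stationarity applied to $\psi(x)y^n$ gives $M_1(\psi')=0$ and
\begin{align}\label{moments}
M_n(\psi)=(n-1)M_{n-2}(T\psi)+\sqrt m\,\Big[\tfrac1nM_{n+1}(\psi')-M_{n-1}(V'\psi)\Big],\qquad n\geq1.
\end{align}
All moments are finite by \req{lyap}. Taking $\psi=1$ and $n$ even shows, with H\"older's inequality, that they are bounded uniformly in $m\le1$.

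From $M_1(\psi')=0$ we get $M_1(\psi)=\sqrt m\,J\bar\psi$. The cases $n=1,2$ of \req{moments} then give
\begin{align}\label{Jeq}
J\bar\psi=M_0(T\psi'-V'\psi)+\sqrt m\,\big[\tfrac12M_3(\psi'')-M_1(V'\psi')\big].
\end{align}
So $J=O(1)$ and $M_1=O(\sqrt m)$. The case $n=3$ now gives $M_3=O(\sqrt m)$.

Since $T=f(V)$, the function $G=V'/T$ has mean zero, and $\psi_0(x)=\exp\int_0^xG$ is periodic. Moreover,
\[
T\psi'-V'\psi=T\psi_0(\psi/\psi_0)'.
\]
Taking $\psi=\psi_0$ in \req{Jeq} gives $J=O(m)$, and hence $M_1=O(m^{3/2})$. For general $\psi$ we get $M_0(T\psi_0(\psi/\psi_0)')=O(m)$. It follows that every smooth periodic $F$ satisfies
\begin{align}\label{M0}
M_0(F)=c_0\int_0^N\frac F{T\psi_0}dx+O(m),\qquad c_0^{-1}=\int_0^N\frac{dx}{T\psi_0}.
\end{align}

\req{moments} also gives $M_2(\psi)=M_0(T\psi)+O(\sqrt m)$ and $M_4(\psi)=3M_0(T^2\psi)+O(\sqrt m)$. Substituting these in the case $n=3$,
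\[
M_3(\psi)=\sqrt m\,M_0(T^2\psi'-TV'\psi)+O(m).
\]
Insert this in \req{Jeq} with $\psi=\psi_0$, and use \req{M0}:
\[
J\bar\psi_0=\frac{c_0m}2\int_0^NT\Big(\frac{\psi_0''}{\psi_0}\Big)'dx+O(m^{3/2}).
\]
Since $\psi_0''/\psi_0=G'+G^2$, integration by parts turns the integral into
\[
\int_0^N(T''G-T'G^2)dx=\frac12\int_0^N(V')^3\,\frac{ff''+(f')^2-2f'}{f^2}(V)\,dx.
\]
So $J\neq0$ for all small $m>0$.
\end{proof}

As $m\to0$, the solution of \req{LK} converges on bounded time intervals to that of the It\^o equation $dX=-V'dt+\sqrt{2T}dB$ \cite{HMVW}. Its scale function has derivative $\exp\int_0^xV'/f(V)$, which is bounded above and below because $V$ is bounded. So the overdamped particle has $EX_t^2\asymp t$ in every environment.

For an example, let $\varphi\geq0$ be a single smooth bump supported in $(-\frac12,\frac12)$, steeper on the left than on the right at each intermediate height. Let each $\omega_k$ be $\varphi$ or its reflection, with equal probabilities, and let $T=1+V$. In the environment $\omega_k\equiv\varphi$, the integral in \req{LKcond} is $-\int(\varphi')^3(1+\varphi)^{-2}dx<0$. So the particle is localized for every small positive mass.

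\section{Conclusion}

A non-zero ratchet current in one periodic arrangement of the obstacles forces Sinai diffusion in the corresponding random medium. The current is generically non-zero for the three standard active particles, which confirms the mechanism proposed in \cite{BenDor} beyond the exactly solvable case. It can also be generated by an arbitrarily small inertia.

We have not treated the ABP without thermal noise, or unbounded potentials, for which our proof of Lemma \ref{lem:basic} does not apply. In case (b) of Theorem \ref{thm:main} we exclude localization but do not prove a central limit theorem.

\appendix

\section{Material from the Literature}\label{app:cited}

\noindent\textbf{(A1) Geometric ergodicity} \cite{MT,MSH}. Suppose a Markov kernel $P$ satisfies $P\tilde W\le\theta\tilde W+C$, with $\tilde W\geq1$ and $\theta<1$. Suppose also that on each sublevel set of $\tilde W$ the measures $P(x,\cdot)$ dominate a common non-zero measure. Then $P$ has a unique invariant law $\mu$, and $P^n\to\mu$ exponentially fast in the operator norm induced by $\sup|F|/\tilde W$. The ergodic theorem holds from every starting point.

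For our models modulo a period, the drift condition with $\tilde W=W$ is \req{lyap2}. The minorization on compact sets is standard. It follows from continuity of the transition densities and controllability, as in \cite{MSH}. For the AOUP with $D=0$ one uses the form \req{XU} below.

\medskip\noindent\textbf{(A2) Invariance principle} \cite[Theorem 21.1]{Bill}. Let $\rho$ be a bounded, centered function of an i.i.d.\ sequence, within $Ce^{-cn}$ of a function of the coordinates in $[-n,n]$ for each $n$. Then its ergodic sums have an asymptotic variance $\sigma^2$. If $\sigma>0$, they satisfy the functional central limit theorem. The two-sided version follows by stationarity.

\medskip\noindent\textbf{(A3) The Brownian valley} \cite{Brox,Kesten,NP}. For a standard two-sided Brownian motion $\cB$ there are almost surely points $x_-<x_0<x_+$, with $x_-<0<x_+$ and $x_0\neq0$, such that:
\begin{enumerate}
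\item[(V1)] $x_0$ is the only minimizer of $\cB$ on $[x_-,x_+]$, and $x_\pm$ is the only maximizer between $x_0$ and $x_\pm$;
\item[(V2)] $\cB(x_\pm)>\cB(x_0)+1$;
\item[(V3)] $\cB(x)-\cB(x')<1$ whenever $x'\in[x_-,x_+]$ and $x$ lies between $x_0$ and $x'$.
\end{enumerate}
The point $x_0$ has the density \req{kesten}.

\medskip\noindent\textbf{(A4) Kinetic Harnack inequality} \cite{GIMV}. We state it for time-independent solutions, after rescaling. Let $u\geq0$ solve
\[
U\partial_xu+\partial_U(a_1\partial_Uu)+a_2\partial_Uu=0,\qquad\Lambda^{-1}\le a_1\le\Lambda,\quad|a_2|\le\Lambda,
\]
in the unit neighborhood of $(x,U)$, where $|U|\le\Lambda$. There are positive $c,c',C,r_0$, depending only on $\Lambda$, such that $u(x',U')\le Cu(x,U)$ whenever
\[
r\le r_0,\qquad|x'-x-c'r^2U|<cr^3,\qquad|U'-U|<cr.
\]

\section{The Harnack Inequality}\label{app:harnack}

\begin{proof}[Proof of Lemma \ref{lem:harnack}]
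For the RTP take $\ell=2$. There are four exit states, and each has probability at least $c$ from any starting point with $|z-j|\le1$. This proves the claim.

In the other models, $u$ is a smooth solution of $\cL u=0$, by H\"ormander's theorem. For the ABP, and for the AOUP with $D>0$, the operator is uniformly elliptic. Its coefficients are locally bounded uniformly in $j$ and $\omega$, so the classical Harnack inequality applies.

For \req{LK}, put $U=Y/\sqrt m$. For the AOUP with $D=0$, put $U=vY-V'(X)$, so that
\begin{align}\label{XU}
dX=Udt,\qquad dU=-\Big(\frac{U+V'(X)}\tau+V''(X)U\Big)dt+v\sqrt{2/\tau}\,dB',
\end{align}
where $B'$ is the Wiener process driving $Y$. In both cases $\cL u=0$ has the form in (A4), locally uniformly in $U$.

We use a Harnack chain, as in \cite{AEP}. After shifting $x$ by $j$, the two points in the lemma lie in a bounded set of the $(x,U)$ plane that is independent of $j$ and $\omega$. Join $(j,y)$ to $(j',y')$ by a curve $(x(s),\dot x(s))$, $0\le s\le1$, with $x$ a cubic polynomial. These curves and their derivatives are uniformly bounded. For large $\ell$, their unit neighborhoods therefore lie in $\{|z-j|<\ell\}$.

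Over a time step $c'r^2$, the two deviations in (A4) are $O(r^4)$ and $O(r^2)$. Fix $r$ small, with $1/(c'r^2)$ an integer, and apply (A4) that many times.
\end{proof}

\section{Analyticity of the Current}\label{app:analytic}

\begin{lemma}\label{lem:analytic}
For each active model and each smooth periodic $V$, the function $\alpha\mapsto J(\alpha V)$ is real analytic on $\R$.
\end{lemma}
\begin{proof}
Fix $\alpha\in\R$. If $D>0$, use the coordinates $(X,Y)$ and the weight $\tilde W=W$. If $D=0$, use the coordinates $(X,U)$ of \req{XU}, with $\alpha V$ in place of $V$, and the weight $\tilde W=e^{\theta U^2}$ for a small $\theta>0$.

In both cases $\alpha$ enters the drift affinely, and only in a component that carries noise. By Girsanov's theorem, the time-one transition operators satisfy
\begin{align}\label{girs}
P^{\alpha+z}F=E^\alpha\big[e^{zM_1-z^2\langle M\rangle_1/2}F(\text{state at time }1)\big]
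\end{align}
for real $z$, where $M$ is a continuous martingale. If $D>0$, then $\langle M\rangle_1\le C$. If $D=0$, then $\langle M\rangle_1\le C(1+\sup_{t\le1}U_t^2)$.

For complex $z$, Cauchy--Schwarz bounds the second absolute moment of the exponential in \req{girs} by $(E^\alpha e^{C|z|^2\langle M\rangle_1})^{1/2}$. If $D>0$, this is locally bounded in $z$, and the mean of $\tilde W^2$ at time one is at most $C\tilde W^2$.

If $D=0$, then $U_t$ is the sum of $e^{-t/\tau}U_0$, a bounded term, and a Gaussian process independent of the starting point. So for small $\theta$ and $|z|$ there is $\theta'<\theta$ such that
\[
E^\alpha e^{C|z|^2\langle M\rangle_1}\le C'e^{C'|z|^2U_0^2},\qquad\big(E^\alpha\tilde W^2(U_1)\big)^{1/2}\le C'e^{\theta'U_0^2}.
\]

In either case, \req{girs} defines a uniformly bounded, and hence analytic, family of operators on the space with norm $\sup|F|/\tilde W$, for $z$ in a complex neighborhood of $0$. The drift condition of (A1) holds for $\tilde W$, so $1$ is a simple isolated eigenvalue of $P^\alpha$. The corresponding spectral projection of $P^{\alpha+z}$ has rank one and is analytic near $z=0$ \cite[Chapter VII]{Kato}. For real $z$ it is the map $F\mapsto\mu_{\alpha+z}(F)$. Taking $F=V'$ completes the proof.
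\end{proof}

\end{document}
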